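\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assp}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{expl}[theorem]{Example}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Fixed Point Proof of the Convergence of Numerical Invariant Measures Under Markovian Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
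Li, Ma, Yang and Yuan [SIAM J. Numer. Anal., 56 (2018), pp.~1435--1455] proved that the backward Euler--Maruyama method for a switching diffusion that contracts on average has a unique, exponentially attracting invariant measure. This measure converges to the exact one in a Wasserstein distance, at an algebraic rate if the drift grows polynomially. We give a short proof of all these statements under the same hypotheses. When the regimes are joined to one another only at the origin, the exact and numerical transition operators become strict contractions, and Banach's fixed point theorem applies. No moment estimate over an infinite horizon, coupling time or tightness argument is needed.
\end{abstract}

\section{Introduction}

A stochastic differential equation (SDE) with Markovian switching has coefficients selected by a finite Markov chain; see the monographs \cite{MY,YZ}. Such a system can have an invariant measure even if some regimes are expanding, provided that it contracts on average over the stationary law of the chain \cite{BGM,CH}. The invariant measure may then have moments of small order only.

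This measure is seldom explicit, so one asks whether a numerical scheme reproduces it. For globally Lipschitz coefficients, the explicit Euler--Maruyama method does so \cite{BSY,MYY}. Li, Ma, Yang and Yuan \cite[Theorems 3.5 and 3.6]{LMYY} treated one-sided Lipschitz drifts by the backward Euler--Maruyama (BEM) method. Their proof begins with a moment bound uniform in time. It then compares solutions started in the same regime, passes to different regimes through the meeting time of two chains, and obtains the invariant measure by tightness. Ergodicity of the exact equation and finite-time convergence are further inputs, for which the reader is referred to the methods of \cite{BSY,HMS}. The recent extensions to superlinear diffusion coefficients \cite{LX} and to delay equations \cite{LLW}, made under different hypotheses, also go through three long-time estimates: moments, equal initial regimes, and different initial regimes.

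The purpose of this paper is to prove the theorems of \cite{LMYY} from just one of these estimates, the one for equal initial regimes. We declare that a path from one regime to another must go through the origin and cross a bridge of length $\ell$ there. Different regimes then have to be compared only at the origin and at one fixed time, and this is immediate when $\ell$ is large. The result is a contraction with factor $1/2$, uniformly in the step size and including the exact equation. Existence, uniqueness and exponential attraction follow from Banach's theorem. Convergence of the invariant measures follows from the elementary bound on the distance to a fixed point. The finite-time estimates and the ergodicity of the exact equation are proved here as well.

The tools have precedents. Tuning a metric until a Markov operator contracts Lipschitz functions is the method of Hairer and Mattingly \cite{HM}. Their theorem and its Wasserstein counterpart \cite{DG} take a Lyapunov drift condition as input, which we do not need; that contraction can itself supply such a condition was noted in \cite[Lemma 2.2]{CH}. Checking contraction on the pieces of a path is the idea of path coupling \cite{BD}. Banach's theorem in a specially chosen metric on the product of $\RR^n$ and a finite set is also used in \cite[Appendix A]{WW}, for stochastic approximation. Bounding the error in an invariant measure by a finite-time error is standard in perturbation theory \cite{RS,ShS}. Our contribution is the short route to the theorems of \cite{LMYY} that the metric \eqref{rho} provides.

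Section 2 contains the hypotheses and the three textbook results that we quote. Section 3 contains the proof. Section 4 gives two examples, the second of which explains why the metric has to be changed.

\section{Preliminary}

We write $|\cdot|$ for the Euclidean norm of a vector and the trace norm of a matrix, $I_A$ for an indicator, and $\mathbf 1=(1,\dots,1)^T$. Inequalities between vectors are componentwise, and $\gg$, $\ll$ mean that they are strict in every component.

Let $B$ be an $m$-dimensional Brownian motion. Let $r$ be an independent right-continuous Markov chain on $\bS=\{1,\dots,N\}$, with irreducible generator $Q$ and stationary law $\mu$, a row vector. Let $\{\F_t\}$ be the augmented filtration of $(B,r)$. The equation is
\begin{equation}\label{sde}
\dd Y(t)=f(Y(t),r(t))\,\dd t+g(Y(t),r(t))\,\dd B(t),\qquad (Y(0),r(0))=(x,i)\in\RR^n\times\bS .
\end{equation}
The hypotheses are those of \cite{LMYY}.

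\begin{assp}\label{a1}
There are constants $\alpha_j\in\RR$ and $K_R>0$ such that, for $j\in\bS$ and $u,v\in\RR^n$,
\[
(u-v)^T(f(u,j)-f(v,j))\le\alpha_j|u-v|^2,
\]
and $|f(u,j)-f(v,j)|\le K_R|u-v|$ whenever $|u|,|v|\le R$.
\end{assp}

\begin{assp}\label{a2}
There are constants $h_j\in\RR$ and $h>0$ such that, for $j\in\bS$ and $u,v\in\RR^n$,
\begin{gather*}
|u-v|^2|g(u,j)-g(v,j)|^2-2|(u-v)^T(g(u,j)-g(v,j))|^2\le h_j|u-v|^4,\\
|g(u,j)-g(v,j)|^2\le h|u-v|^2 .
\end{gather*}
\end{assp}

Put $\beta_j=2\alpha_j+h_j$ and $\beta=(\beta_1,\dots,\beta_N)^T$. Both assumptions, and the averaging condition $\mu\beta<0$, are in force from now on.

For $p\in(0,1]$, the Wasserstein distance $W_p(\nu,\tilde\nu)$ between probability measures on $\RR^n\times\bS$ is the infimum, over their couplings, of the mean of
\[
d_p((u,j),(v,l))=|u-v|^p+I_{\{j\ne l\}} .
\]
We denote by $\cP_p$ the set of probability measures under which $|u|^p$ is integrable.

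Apart from basic stochastic calculus and the theory of finite Markov chains, we use the following facts.
\begin{itemize}
\item[(F1)] Under Assumptions \ref{a1} and \ref{a2}, equation \eqref{sde} has a unique global solution, and $(Y,r)$ is a time-homogeneous Markov process \cite[Theorems 3.17 and 3.28]{MY}.
\item[(F2)] A continuous map $F:\RR^n\to\RR^n$ with $(u-v)^T(F(u)-F(v))\ge c|u-v|^2$ for some $c>0$ and all $u,v$ is a bijection \cite[Theorem 6.4.4]{OR}.
\item[(F3)] On a complete separable metric space, the probability measures with finite first moment are complete for the Wasserstein distance of order one. That distance equals the supremum of $\int\varphi\,\dd\nu-\int\varphi\,\dd\tilde\nu$ over $1$-Lipschitz functions $\varphi$ \cite[Theorem 6.18 and Remark 6.5]{V}.
\end{itemize}

Call an exponent $s\in(0,1]$ \emph{admissible} if there is a vector $w\gg0$ with
\begin{equation}\label{adm}
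A_sw\ll0,\qquad\text{where } A_s=Q+\frac s2\diag(\beta_1+sh,\dots,\beta_N+sh).
\end{equation}
Our results hold for all $p$ below an admissible exponent. In \cite{LMYY} the range is $0<p<p_0$, where
\[
p_0=\min\{1,\ \bar p,\ \lambda/(32h)\},\qquad \lambda=|\mu\beta|,
\]
and $\bar p\in(0,\infty]$ is such that all eigenvalues of $Q_p=Q+\frac p2\diag(\beta_j+\frac78\lambda)$ have negative real part for $0<p<\bar p$. The second half of the next lemma serves only to show that this whole range is covered. The weights in the first half are a familiar device; see \cite{YZ}.

\begin{lemma}\label{l-adm}
Every sufficiently small $s>0$ is admissible, and so is $p_0$.
\end{lemma}

\begin{proof}
The range of $Q$ is $\{y:\mu y=0\}$, so $Qv=(\mu\beta)\mathbf 1-\beta$ has a solution. With $w=\mathbf 1+\frac s2v$ we get $A_sw=\frac s2(\mu\beta)\mathbf 1+O(s^2)$, which proves the first claim. By continuity, the eigenvalues of $Q_{p_0}$ have nonpositive real part. Hence its Perron--Frobenius eigenvector $w\gg0$ satisfies $Q_{p_0}w\le0$. As $p_0h<\frac78\lambda$, we have $A_{p_0}w\ll Q_{p_0}w$.
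\end{proof}

Fix an admissible $s$ and a vector $w$ as in \eqref{adm}. Below, $C$ is a constant that may depend on $f,g,Q,s,w,p$ and on a time horizon $T$ when one is specified. It never depends on the step size, the current time, the initial data or the radius $R$.

\section{Numerical Invariant Measure}

Let $0<\Delta\le\Delta_0:=1/(2+2\max_j|\alpha_j|)$, and put $t_k=k\Delta$, $r_k=r(t_k)$ and $\Delta B_k=B(t_{k+1})-B(t_k)$. The BEM scheme is
\[
X_{k+1}=X_k+f(X_{k+1},r_k)\Delta+g(X_k,r_k)\Delta B_k,\qquad (X_0,r_0)=(x,i).
\]
By Assumption \ref{a1}, (F2) and the Cauchy--Schwarz inequality, the map $u\mapsto u-f(u,j)\Delta$ has an inverse $J_j$, and
\begin{equation}\label{J}
X_{k+1}=J_{r_k}\big(X_k+g(X_k,r_k)\Delta B_k\big),\qquad |J_j(u)-J_j(v)|\le\frac{|u-v|}{1-\alpha_j\Delta}.
\end{equation}
Given $\F_{t_k}$, the variables $\Delta B_k$ and $r_{k+1}$ are independent, and their laws are $N(0,\Delta\,\mathrm{Id})$ and row $r_k$ of $\ee^{\Delta Q}$. Thus $(X_k,r_k)$ is a time-homogeneous Markov chain.

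We regard the exact equation as the case $\Delta=0$. For $\Delta>0$ put $\TT_\Delta=\{t_k:k\ge0\}$ and $X(t_k)=X_k$. For $\Delta=0$ put $\TT_0=[0,\infty)$ and $X(t)=Y(t)$. In both cases $\bP^\Delta_t$, $t\in\TT_\Delta$, is the transition semigroup of $(X(t),r(t))$, and we write $X^{x,i}$ to show the initial data.

The first lemma concerns a finite horizon and does not use $\mu\beta<0$. It is a stability and consistency argument in the manner of \cite{AK,BIK}, localized as in \cite{HMS}. For $R\ge1$ let
\[
\tau_R=\inf\{t\ge0:|Y(t)|\ge R\},\qquad L_R=R(1+K_R).
\]

\begin{lemma}\label{l-fin}
Let $T>0$. For $\Delta\in[0,\Delta_0]$, $t\in\TT_\Delta\cap[0,T]$ and $R\ge1$,
\begin{gather}
\E|X(t)|^2\le C(1+|x|)^2,\qquad \PP(\tau_R\le T)\le C(1+|x|)^2R^{-2},\label{mom}\\
\E\big(|Y(t)-X(t)|^2I_{\{\tau_R>T\}}\big)\le CL_R^4\Delta.\label{err}
\end{gather}
\end{lemma}

\begin{proof}
The assumptions give $2u^Tf(u,j)+|g(u,j)|^2\le C(1+|u|^2)$. By It\^o's formula and Gronwall's inequality, $\E|Y(t\wedge\tau_R)|^2\le C(1+|x|)^2$ for $t\le T$. This bounds $\PP(\tau_R\le T)$ and, by Fatou's lemma, settles the case $\Delta=0$.

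For $\Delta>0$, consider a perturbed scheme with deterministic initial value,
\[
\tilde X_{k+1}=J_{r_k}\big(\tilde X_k+g(\tilde X_k,r_k)\Delta B_k+a_k+b_k\big),
\]
where $a_k,b_k$ are $\F_{t_{k+1}}$-measurable and
\begin{equation}\label{def}
\E|a_k|^2\le\varepsilon\Delta^2,\qquad \E|b_k|^2\le\varepsilon\Delta,\qquad \E(b_k\mid\F_{t_k})=0 .
\end{equation}
Put $D_k=X_k-\tilde X_k$ and $M_k=(g(X_k,r_k)-g(\tilde X_k,r_k))\Delta B_k-b_k$. By \eqref{J}, $|D_{k+1}|\le(1+C\Delta)|D_k+M_k-a_k|$. Moreover $M_k$ is orthogonal to $D_k$ in $L^2$, and $\E|M_k|^2\le2\Delta(h\E|D_k|^2+\varepsilon)$. Young's inequality yields
\begin{align*}
\E|D_{k+1}|^2&\le(1+C\Delta)\Big[(1+\Delta)\big(\E|D_k|^2+\E|M_k|^2\big)+(1+\Delta^{-1})\E|a_k|^2\Big]\\
&\le(1+C\Delta)\E|D_k|^2+C\varepsilon\Delta ,
\end{align*}
and therefore
\begin{equation}\label{stab}
\E|X_k-\tilde X_k|^2\le C\big(|x-\tilde X_0|^2+\varepsilon\big),\qquad t_k\le T.
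\end{equation}

We use this twice. First, $\tilde X\equiv0$ is a perturbed scheme, with $a_k=-f(0,r_k)\Delta$, $b_k=-g(0,r_k)\Delta B_k$ and $\varepsilon=C$. This completes the proof of \eqref{mom}.

Second, let $Z(t)=Y(t\wedge\tau_R)$, where we may assume $|x|<R$ since otherwise $\tau_R=0$. Take $\tilde X_0=x$ and
\begin{align*}
a_k&=\int_{t_k}^{t_{k+1}}\big[f(Z(t),r(t))-f(Z(t_{k+1}),r_k)\big]\dd t,\\
b_k&=\int_{t_k}^{t_{k+1}}\big[g(Z(t),r(t))-g(Z(t_k),r_k)\big]\dd B(t).
\end{align*}
On the ball of radius $R$, the functions $f,g$ and their Lipschitz constants are bounded by $CL_R$. For $t,t'\in[t_k,t_{k+1}]$ we thus have $\E|Z(t)-Z(t')|^2\le CL_R^2\Delta$, and also $\PP(r(t)\ne r_k)\le C\Delta$. Each integrand has norm at most $CL_R(|Z(t)-Z(t')|+I_{\{r(t)\ne r_k\}})$ with $t'$ an endpoint, so its second moment is at most $CL_R^4\Delta$. By the Cauchy--Schwarz inequality and It\^o's isometry, \eqref{def} holds with $\varepsilon=CL_R^4\Delta$. On $\{\tau_R>T\}$, equation \eqref{sde} says that $Y(t_k)$ obeys the perturbed recursion up to time $T$, so $\tilde X_k=Y(t_k)$ there. Now \eqref{stab} gives \eqref{err}.
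\end{proof}

The next lemma is the only long-time estimate on solutions that we need. It corresponds to the first part of the proof of \cite[Lemma 3.4]{LMYY}. The expansion of a small moment goes back to \cite{HMY}, and weighting by $w$, as in \cite{BSY}, reduces the proof to a single step.

\begin{lemma}\label{l-same}
There are $\eta>0$ and $\Delta^*\in(0,\Delta_0]$ such that, for $\Delta\in[0,\Delta^*]$, $t\in\TT_\Delta$ and $p\in(0,s]$,
\begin{equation}\label{same}
\E|X^{x,i}(t)-X^{y,i}(t)|^p\le C\ee^{-p\eta t}|x-y|^p ,
\end{equation}
where both solutions are driven by the same $B$ and $r$.
\end{lemma}

\begin{proof}
By Jensen's inequality it suffices to take $p=s$. For $z,v\in\RR^n$ with $|z|=1$,
\begin{equation}\label{taylor}
|z+v|^s\le1+s\,z^Tv+\frac s2\big(|v|^2+(s-2)(z^Tv)^2\big)+C|v|^3 .
\end{equation}
This is Taylor's formula if $|v|\le1/2$. If $|v|>1/2$, every term is $O(|v|^3)$.

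Let $\Delta>0$ and $x\ne y$. Put $z=(x-y)/|x-y|$ and $G=(g(x,i)-g(y,i))/|x-y|$. Assumption \ref{a2} gives $|G|^2\le h$ and $|G|^2+(s-2)|z^TG|^2\le h_i+sh$. We use \eqref{J}, the independence of $r_1$ and $\Delta B_0$, and \eqref{taylor} with $v=G\Delta B_0$:
\begin{align*}
\frac{\E\big(w_{r_1}|X_1^{x,i}-X_1^{y,i}|^s\big)}{|x-y|^s}
&\le(\ee^{\Delta Q}w)_i\,(1-\alpha_i\Delta)^{-s}\Big(1+\frac s2(h_i+sh)\Delta+C\Delta^{3/2}\Big)\\
&\le w_i+(A_sw)_i\Delta+C\Delta^{3/2}.
\end{align*}
Choose $\eta>0$ with $A_sw\le-2s\eta w$. For $\Delta$ at most some $\Delta^*$, independent of $x,y,i$, the last line is at most $(1-s\eta\Delta)w_i$. Conditioning on $\F_{t_k}$ at each step gives
\[
\E\big(w_{r_k}|X_k^{x,i}-X_k^{y,i}|^s\big)\le\ee^{-s\eta t_k}w_i|x-y|^s,
\]
and hence \eqref{same} with $C=\max_jw_j/\min_jw_j$.

Finally, fix $t>0$ and let $\Delta=t/k\to0$. By Lemma \ref{l-fin}, $X(t)\to Y(t)$ in probability. Fatou's lemma gives \eqref{same} for $\Delta=0$.
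\end{proof}

We now change the metric. For $p\in(0,s]$ and $\ell\ge1$, define
\begin{equation}\label{rho}
\rho((u,j),(v,l))=
\begin{cases}
|u-v|^p,& j=l,\\
|u|^p+\ell+|v|^p,& j\ne l.
\end{cases}
\end{equation}
This describes $N$ copies of $(\RR^n,|u-v|^p)$ whose origins are joined by bridges of length $\ell$. It is a complete separable metric with the usual topology, and $\rho\ge d_p$. Let $\cW$ be its Wasserstein distance of order one. Then $W_p\le\cW$, and $(\cP_p,\cW)$ is complete by (F3). By \eqref{mom}, every $\bP^\Delta_t$ maps $\cP_p$ into itself.

\begin{lemma}\label{l-con}
Let $p\in(0,s]$. There are $T\ge2$ and $\ell\ge1$ such that, for all $\Delta\in[0,\Delta^*]$ and $\theta\in\TT_\Delta\cap[T-1,T]$,
\[
\cW(\nu\bP^\Delta_\theta,\tilde\nu\bP^\Delta_\theta)\le\tfrac12\cW(\nu,\tilde\nu),\qquad\nu,\tilde\nu\in\cP_p .
\]
\end{lemma}

\begin{proof}
Choose $T$ so that, for $t\ge T-1$, the factor $C\ee^{-p\eta t}$ in \eqref{same} is at most $1/2$ and $\sum_l|(\ee^{tQ})_{il}-\mu_l|\le1/8$ for all $i$. Then use \eqref{mom} to choose $\ell$ so that $\E|X^{0,i}(\theta)|^p\le\ell/8$ for all $i$, $\Delta$ and $\theta$.

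Let $\varphi$ be $1$-Lipschitz for $\rho$. We normalize it by $\varphi(0,1)=0$, so that $|\varphi(0,l)|\le\ell$ for all $l$. By (F3), it suffices to show that $\psi=\bP^\Delta_\theta\varphi$ is $\frac12$-Lipschitz. Within one regime,
\[
|\psi(x,i)-\psi(y,i)|\le\E|X^{x,i}(\theta)-X^{y,i}(\theta)|^p\le\tfrac12|x-y|^p .
\]
At an origin, comparing $\varphi(X^{0,i}(\theta),r(\theta))$ with $\varphi(0,r(\theta))$ gives
\[
\Big|\psi(0,i)-\sum_l\mu_l\varphi(0,l)\Big|\le\E|X^{0,i}(\theta)|^p+\ell\sum_l|(\ee^{\theta Q})_{il}-\mu_l|\le\frac\ell4 .
\]
Hence $|\psi(0,i)-\psi(0,j)|\le\ell/2$. For $i\ne j$, going from $(x,i)$ to $(y,j)$ by way of $(0,i)$ and $(0,j)$ now gives $|\psi(x,i)-\psi(y,j)|\le\frac12(|x|^p+\ell+|y|^p)$.
\end{proof}

The theorems of \cite{LMYY} follow. With $s=p_0$, the first statement below contains their Theorem 3.5 (for $\Delta>0$) and their Theorem 2.2 (for $\Delta=0$).

\begin{theorem}\label{t1}
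Let Assumptions \ref{a1} and \ref{a2} hold with $\mu\beta<0$, and let $s$ be admissible. For every $\Delta\in[0,\Delta^*]$, the semigroup $\bP^\Delta$ has exactly one invariant probability measure $\pi^\Delta$, and $\pi^\Delta\in\cP_s$. For each $p\in(0,s]$ there are $C,\xi>0$, independent of $\Delta$, such that
\begin{equation}\label{exp}
W_p(\delta_{(x,i)}\bP^\Delta_t,\pi^\Delta)\le C(1+|x|^p)\ee^{-\xi t},\qquad t\in\TT_\Delta,\ (x,i)\in\RR^n\times\bS .
\end{equation}
\end{theorem}

\begin{proof}
Take $T,\ell,\theta$ as in Lemma \ref{l-con}; such a $\theta$ exists because $\Delta\le1$. By Banach's theorem, $\bP^\Delta_\theta$ has a unique fixed point $\pi^\Delta$ in $\cP_p$. Each $\pi^\Delta\bP^\Delta_t$ is also a fixed point in $\cP_p$, so $\pi^\Delta$ is invariant. From $\cW(\nu,\pi^\Delta)\le\cW(\nu,\nu\bP^\Delta_\theta)+\frac12\cW(\nu,\pi^\Delta)$ we get
\begin{equation}\label{fix}
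\cW(\nu,\pi^\Delta)\le2\,\cW(\nu,\nu\bP^\Delta_\theta),\qquad\nu\in\cP_p .
\end{equation}
Write $t=k\theta+t'$ with $k$ an integer and $0\le t'<\theta$. Applying Lemma \ref{l-con} $k$ times, and then \eqref{fix} with $\nu=\delta_{(x,i)}\bP^\Delta_{t'}$, we obtain
\[
\cW(\delta_{(x,i)}\bP^\Delta_t,\pi^\Delta)\le2^{1-k}\big(\E|X^{x,i}(t')|^p+\ell+\E|X^{x,i}(t'+\theta)|^p\big).
\]
By \eqref{mom} with horizon $2T$, this proves \eqref{exp} with $\xi=(\log2)/T$.

Let $\nu$ be any invariant probability measure, and let $\varphi$ be bounded and $d_p$-Lipschitz. By \eqref{exp} and dominated convergence, $\int\varphi\,\dd\nu=\int\bP^\Delta_t\varphi\,\dd\nu\to\int\varphi\,\dd\pi^\Delta$. Thus $\nu=\pi^\Delta$. In particular $\pi^\Delta$ does not depend on $p$, and the choice $p=s$ shows that $\pi^\Delta\in\cP_s$.
\end{proof}

Write $\pi=\pi^0$ for the invariant measure of \eqref{sde}. With $s=p_0$, the second statement contains \cite[Theorem 3.6]{LMYY}.

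\begin{theorem}\label{t2}
In the setting of Theorem \ref{t1}, let $p\in(0,s)$. Then
\begin{equation}\label{main}
W_p(\pi,\pi^\Delta)\le C\big(L_R^{2p}\Delta^{p/2}+R^{p-s}\big),\qquad \Delta\in(0,\Delta^*],\ R\ge1,
\end{equation}
and $W_p(\pi,\pi^\Delta)\to0$ as $\Delta\to0$. If in addition there are $c_j,q>0$ with
\begin{equation}\label{poly}
|f(u,j)-f(v,j)|^2\le c_j(1+|u|^q+|v|^q)|u-v|^2,\qquad u,v\in\RR^n,\ j\in\bS,
\end{equation}
then
\[
W_p(\pi,\pi^\Delta)\le C\Delta^\gamma,\qquad \gamma=\frac p2\cdot\frac{s-p}{s+(1+q)p}\in\Big(0,\frac p2\Big).
\]
\end{theorem}

\begin{proof}
Take $\nu=\pi=\pi\bP^0_\theta$ in \eqref{fix}. The exact and numerical solutions share the chain $r$, so their $\rho$-distance at time $\theta$ is $|D|^p$, where $D=Y^{x,i}(\theta)-X^{x,i}(\theta)$. Hence
\begin{equation}\label{red}
W_p(\pi,\pi^\Delta)\le2\,\cW(\pi\bP^0_\theta,\pi\bP^\Delta_\theta)\le2\int\E|D|^p\,\pi(\dd x,\dd i).
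\end{equation}
By H\"older's inequality and Lemma \ref{l-fin},
\begin{align*}
\E|D|^p&\le\big(\E(|D|^2I_{\{\tau_R>T\}})\big)^{p/2}+(\E|D|^2)^{p/2}\,\PP(\tau_R\le T)^{1-p/2}\\
&\le CL_R^{2p}\Delta^{p/2}+C(1+|x|)^sR^{p-s}.
\end{align*}
In the second step we lowered the exponent of the probability to $(s-p)/2$ before using \eqref{mom}. Since $\pi\in\cP_s$, integration gives \eqref{main}. Letting $\Delta\to0$ and then $R\to\infty$ proves the convergence. Under \eqref{poly} we may take $K_R=CR^{q/2}$ for $R\ge1$, so that $L_R^{2p}\le CR^{(2+q)p}$. The choice $R=\Delta^{-p/(2s+2(1+q)p)}$ bounds both terms in \eqref{main} by $C\Delta^\gamma$.
\end{proof}

\begin{rem}\label{r-half}
The same estimates reach the endpoint $\gamma=p/2$, which is not claimed in \cite{LMYY}, when \eqref{poly} holds and $p<s/(2+q)$. The events $\Omega_0=\{\tau_1>T\}$ and $\Omega_k=\{\tau_{2^{k-1}}\le T<\tau_{2^k}\}$, $k\ge1$, partition the sample space up to a null set. Since $1-p/2\ge s/2$, H\"older's inequality and Lemma \ref{l-fin} give
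\[
\E(|D|^pI_{\Omega_k})\le(CL_{2^k}^4\Delta)^{p/2}\,\PP(\Omega_k)^{s/2}\le C\Delta^{p/2}(1+|x|)^s\,2^{k((2+q)p-s)} .
\]
Summing over $k$ and using \eqref{red}, we get $W_p(\pi,\pi^\Delta)\le C\Delta^{p/2}$.
\end{rem}

\section{Examples}

The first example shows how \eqref{adm} is checked. It is \cite[Example 4.2]{LMYY} with a constant added to the drift, so that the origin is not an equilibrium.

\begin{expl}
Let $n=m=1$ and $N=2$, with switching rates $q_{12}=3/2$ and $q_{21}=3$, and let
\[
f(u,1)=1+u-u^3,\quad g(u,1)=2u,\qquad f(u,2)=1+2u-3u^3,\quad g(u,2)=-u .
\]
The assumptions hold with $(\alpha_1,\alpha_2)=(1,2)$, $(h_1,h_2)=(-4,-1)$ and $h=4$, and \eqref{poly} holds with $q=4$. Thus $\beta=(-2,3)^T$, $\mu=(2/3,1/3)$ and $\mu\beta=-1/3$. The exponent $s=1/20$ is admissible, because
\[
A_s\begin{pmatrix}35\\36\end{pmatrix}
=\begin{pmatrix}-1.545&1.5\\3&-2.92\end{pmatrix}\begin{pmatrix}35\\36\end{pmatrix}
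=\begin{pmatrix}-0.075\\-0.12\end{pmatrix}.
\]
Theorems \ref{t1} and \ref{t2} therefore apply for all $p<1/20$, and Remark \ref{r-half} gives the rate $\Delta^{p/2}$ for $p<1/120$. For comparison, $p_0\le1/384$ here.
\end{expl}

The second example shows that Lemma \ref{l-con} is false with $W_p$ in place of $\cW$, even when every regime is contracting.

\begin{expl}
Let $n=1$, $N=2$, $q_{12}=q_{21}=1$, $f(u,j)=-ju$ and $g=0$. Then $\E|Y^{x,i}(t)|^p=\kappa_i(t)|x|^p$, where $\kappa'=(Q-p\diag(1,2))\kappa$ and $\kappa(0)=\mathbf 1$. Since
\[
(\kappa_1-\kappa_2)'=-(2+p)(\kappa_1-\kappa_2)+p\kappa_2
\]
and $\kappa_2>0$, we have $\kappa_1(t)>\kappa_2(t)$ for $t>0$. The function $(u,j)\mapsto|u|^p$ is $1$-Lipschitz for $d_p$, so
\[
W_p(\delta_{(x,1)}\bP^0_t,\delta_{(x,2)}\bP^0_t)\ge(\kappa_1(t)-\kappa_2(t))|x|^p,\qquad\text{while}\quad W_p(\delta_{(x,1)},\delta_{(x,2)})=1 .
\]
Thus $\bP^0_t$ is not even Lipschitz for $W_p$ at any $t>0$. Changing the initial regime at the point $x$ has an effect of order $|x|^p$, and the metric \eqref{rho} assigns it a cost of that order.
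\end{expl}

\end{document}
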